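\documentclass{elsart}

\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{Solid-on-Solid Growth of Epitaxial Sandwiches:\\
Decay Rate of Bridging\\ and Growth Exponent of the Spacer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Malarz--Maksymowicz solid-on-solid (SOS) model of an $a/b/a$ sandwich is treated rigorously.
Simulations suggested that the number of bridges across the spacer falls either exponentially or as a power of its thickness.
We show that at finite energies the decay is always exponential, and we find its rate, with matching upper and lower bounds, to first order for weak bonds and for high diffusion barriers.
In these regimes relaxation removes bridges faster than random deposition (RD) if the ratio $E_{ab}/E_{bb}$ of bond energies is above an explicit threshold, and more slowly if it is below.
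The comparison with RD is also settled for three families of finite energies.
For weak bonds we obtain the limiting bridging curve, and we prove that the mean absolute deviation of the spacer thickness grows with exponent $1/4$, up to logarithms, between $|E_{bb}|^{-2}$ and $|E_{bb}|^{-3}$ monolayers.
\end{abstract}
\end{frontmatter}

%% *******************************************************************
\section{Introduction}
%% *******************************************************************
Two magnetic films separated by a thin spacer touch wherever the spacer has a hole.
For RD the density of such bridges is $e^{-\theta}$ at a nominal thickness of $\theta$ monolayers (ML).
Malarz and Maksymowicz~\cite{mm} added a local relaxation, a thermal version of the Wolf--Villain rule~\cite{wv}.
From simulations between one and ten ML they concluded that the decay is exponential or a power law, depending on the bond energies, and that the histogram of the thickness narrows to a peak.
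Rabson et al.~\cite{rabson} simulated a related model and saw the decay length change over a limited range of coverage.

Roughening under such rules has been studied by simulation, with effective growth exponents near $0.2$~\cite{mm2,sk}.
Renormalization arguments~\cite{hv} predict a transient of Mullins--Herring type, whose exponent is $1/4$.
Rigorous work on related deposition rules concerns ergodicity of the shape~\cite{gw,ezanno} and the limit of large substrates~\cite{py}.
We know of no earlier derivation of the decay rate of bridging, and no proof of a growth exponent, for this model.
Both are given here, in the regimes stated below.

We use the model of Ref.~\cite{mm} on a periodic $L\times L$ lattice.
Column $x$ holds $H_x$ atoms of kind $a$ under $h_x$ atoms of kind $b$, and its top is at $u_x=H_x+h_x$.
The spacer grows as follows:
\begin{itemize}
\item atoms land on each site at the times of a Poisson process of rate one, so that time equals the nominal thickness $\theta=\theta_b$,
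\item site $x$ has the weight $w_x=\exp(-n^a_xE_{ab}-n^b_xE_{bb})$, where $n^i_x$ counts the nearest neighbor (NN) columns with an $i$ atom at level $u_x+1$,
\item an atom landing on $z$ stays there, or moves to a NN $x$, with probabilities proportional to $w_z$ and $e^{-V_b}w_x$, and it never moves again.
\end{itemize}
The underlayer is grown on a flat substrate by the same rule, with parameters $E_{aa}$ and $V_a$, for a time $\theta_a>0$.
Poisson arrivals are the convention under which the RD law is exact for every $L$.
All parameters are finite and in units of $k_BT$, with $E_{ij}\le0$ and $V_i\ge0$.
A bridge is a column with $h_x=0$, so the covering layer plays no role.

%% *******************************************************************
\section{Results of calculation}
%% *******************************************************************
We put
\[
\eps=-E_{bb},\qquad \eps'=-E_{ab},\qquad B=e^{\eps},\qquad A=e^{\eps'},\qquad v=e^{-V_b}.
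\]
The lattice distance from the origin is $|x|$, and $n_x=n_x^a+n_x^b$ is the number of NN strictly higher than $x$.
We take $L\ge20$.
Positive constants $c$ and $C$ may change from line to line, but never depend on $L$ or $\theta$.

Let $\Pi$ be the stochastic matrix with $\Pi_{xx}=1/(1+4v)$ and $\Pi_{xy}=v/(1+4v)$ for NN pairs $y\sim x$.
Column $x$ grows at the rate
\begin{equation}\label{rate}
r_x=\sum_z\frac{\Pi_{zx}w_x}{(\Pi w)_z},\qquad \sum_xr_x=L^2 .
\end{equation}
This rate increases with $w_x$, decreases with the other weights, and involves only sites within distance two.
If those weights lie in $[1,\Omega]$, then
\begin{equation}\label{R}
R(1/\Omega)\le r_x\le R(\Omega)<5,\qquad
R(y)=\frac{y}{y+4v}+\frac{4vy}{1+3v+vy}.
\end{equation}

The process can be built from independent Poisson point sets of unit density, one for each site, in the strip (time)$\times[0,5]$.
A point adds an atom if its second coordinate, the mark, is below the current rate.
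Thus the columns are bounded above and below by independent Poisson processes of positive rates.
Two facts follow, uniformly in $L$.
The maximum of $H$ over a fixed finite set has all exponential moments.
Also, any prescribed numbers of atoms are added to the sites of such a set, in a fixed time, with probability at least $c$.

%% ===================================================================
\subsection{Direct magnetic coupling}
%% ===================================================================
The direct coupling is proportional to $P(\theta)=\Pr\{h_0(\theta)=0\}$~\cite{mm}.
We define
\[
\lambda_-=\liminf_{\theta\to\infty}\,\inf_L\frac{-\ln P(\theta)}{\theta},\qquad
\lambda_+=\limsup_{\theta\to\infty}\,\sup_L\frac{-\ln P(\theta)}{\theta},
\]
so that both orders of the limits in $L$ and $\theta$ are covered.
For RD, $\lambda_\pm=1$.

Let $W=\min(A,B)^4$, $\rho=R(B^{-4})$ and $\bar\rho=R(B^4)$.
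Call the origin \emph{walled} if all four of its NN are strictly higher.
Let $\Lambda$ be the minimum of $r_0$ over all profiles with a walled origin, computed with $w_0=W$ and $w_x=B^{n_x}$ for $x\ne0$.
It is a minimum of finitely many numbers.

\begin{thm}\label{main}
(a) With $\Omega=\max(A,B)^4$, at every thickness
\[
0<R(1/\Omega)\le-\frac{d\ln P}{d\theta}\le R(\Omega).
\]
(b) For all parameters
\begin{equation}\label{bounds}
\min(\Lambda,2\rho)\le\lambda_-\le\lambda_+\le\Lambda+6(\bar\rho-\rho)^2/\rho .
\end{equation}
(c) If $vB\le1/3$, the minimum is attained by the funnel $u_x=|x|$, and
\begin{equation}\label{funnel}
\Lambda=\frac{W}{W+4vB^3}+\frac{4vW}{B^3+v(W+2B^2+B^3)} .
\end{equation}
\end{thm}

Part (a) is elementary, but it already excludes an asymptotic power law.
The main content is (b), whose two sides differ only at second order.
We need one lemma for each side.

\begin{lem}\label{prep}
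With probability at least $c$, the state at time one has $h_0=0$, has $u_x\le3$ for $|x|\le5$, and has the following property.
For as long as $h_0$ stays zero, the origin is walled, $w_0=W$, and $w_x=B^{n_x}$ for $1\le|x|\le5$.
\end{lem}
\begin{pf}
Require $H_x=0$ for $|x|\le6$, except that the four NN of the origin have $H=1$ if $A\le B$.
At time one require $h_0=0$, and $h_x=2$ for $1\le|x|\le5$.
These sites are then above all adjacent $a$ atoms.
The origin has four $a$ bonds if $A\le B$, and four $b$ bonds otherwise. \qed
\end{pf}

For the other side put
\[
H^*=1+\max_{|x|\le8}H_x,\qquad
U=\{x:1\le|x|\le7,\ u_x<H^*\},\qquad
\Phi=r_0+\sum_{x\in U}r_x .
\]
Sites with $1\le|x|\le7$ outside $U$ offer no $a$ bond, so they have $w_x=B^{n_x}$.
If $U$ is empty and $h_0=0$, the origin is walled.

\begin{lem}\label{lyap}
Suppose that $\Phi\ge\gamma$ in every state with $h_0=0$, and that the inequality is strict when $U\ne\emptyset$.
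Then $P(\theta)\le Ce^{-\gamma\theta}$.
\end{lem}
\begin{pf}
Let $D=\sum_{x\in U}(H^*-u_x)$ and $f=\zeta^D\mathbf 1\{h_0=0\}$.
The generator of the process sends $f$ to
\[
-\Big[r_0+(1-\zeta^{-1})\sum_{x\in U}r_x\Big]f .
\]
The rates take finitely many values, so for a large enough $\zeta>1$ the bracket is always at least $\gamma$.
Hence $P(\theta)\le\Ex f(\theta)\le e^{-\gamma\theta}\,\Ex\zeta^{D(0)}$.
The last mean is bounded because $D(0)\le CH^*$. \qed
\end{pf}

When $A\ge B$ we also have a \emph{comparison rule}.
In this case $w_x\ge B^{n_x}$, with equality at all $|x|\le7$ outside $U\cup\{0\}$.
So an atom landing at $|z|\le6$ ends in $U\cup\{0\}$ with at least the probability given by the \emph{reference weights} $B^{n_x}$.

\begin{pf*}{Proof of Theorem~\ref{main}.}
Part (a) follows from $P'=-\Ex[r_0\mathbf 1\{h_0=0\}]$ and (\ref{R}).

\emph{Lower bound in (b).}
Let $A<B$.
If $U=\emptyset$, then $w_0\ge W$ and $\Phi\ge\Lambda$.
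Otherwise $\Phi$ contains at least two rates, each at least $\rho$.
Now let $A\ge B$ and use the comparison rule.
If the origin is walled, its reference rate is at least $\Lambda$.
If not, one of its NN lies in $U$, and the two reference rates add up to at least $2\rho$.
Lemma~\ref{lyap} therefore applies to every $\gamma<\min(\Lambda,2\rho)$.

\emph{Upper bound in (b).}
Take a profile attaining $\Lambda$.
Breaking ties, or raising the sites with $|x|=3$, lowers no weight at $|x|\le2$.
So we may assume that the twelve sites with $1\le|x|\le2$ have distinct heights, all below the shell $|x|=3$.
Choose distinct numbers $\nu_x\in(0,\rho)$ for these twelve sites, ordered like their heights.

Start from a state of Lemma~\ref{prep} and define a modified process $Q$.
In it the origin does not grow, the twelve sites grow at the constant rates $\nu_x$, and all other sites follow (\ref{rate}).
The likelihood ratio for jump processes and Jensen's inequality give
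\begin{equation}\label{jensen}
-\ln P(\theta)\le C+\Ex_Q\int_1^\theta\Big[r_0+\sum_{1\le|x|\le2}
\Big(r_x-\nu_x-\nu_x\ln\frac{r_x}{\nu_x}\Big)\Big]dt ,
\end{equation}
where $r$ is still defined by (\ref{rate}).
By Lemma~\ref{prep}, $\rho\le r_x\le\bar\rho$ for $|x|\le3$.
The sites with $|x|=3$ thus dominate Poisson processes of rate $\rho>\max\nu_x$.
By the law of large numbers, the chosen order holds at time $t$ with $Q$-probability tending to one, uniformly in $L$.
Hence $\Ex_Qr_0\to\Lambda$.

Each summand in (\ref{jensen}) is at most its value at $r_x=\bar\rho$.
Let $\theta\to\infty$ and then $\nu_x\to\rho$.
This gives $\lambda_+\le\Lambda+12[\bar\rho-\rho-\rho\ln(\bar\rho/\rho)]$, and $y-\ln(1+y)\le y^2/2$ yields (\ref{bounds}).

\emph{Part (c).}
Let $y$ run over the four NN of the origin, $d$ over the four diagonal sites, and $z$ over the four axial sites at distance two.
Write $Z_y=(1+4v)(\Pi w)_y$.
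Since $n_y\le3$ and $1/Z$ is convex,
\[
r_0\ge\frac{W}{W+4vB^3}+\frac{16vW}{\sum_yZ_y},\qquad
\sum_yZ_y=4vW+\sum_yw_y+2v\sum_dw_d+v\sum_zw_z .
\]
Equality holds for the funnel, so it is enough to show that the funnel maximizes $\sum_y Z_y$.
Put $k_y=3-n_y$.
Let $l_d\le2$ and $l_z\le1$ count the adjacent sites $y$ that are higher than $d$ and $z$, respectively.
Then $\sum l_d+\sum l_z\le\sum k_y$.
By convexity of the exponential,
\begin{gather*}
w_y\le B^3-k_y(B^3-1)/3,\\
w_d\le B^2+l_d(B^4-B^2)/2,\qquad w_z\le B^3+l_z(B^4-B^3).
\end{gather*}
Relative to the funnel, each unit of $k$ removes at least $(B^3-1)/3$ from $\sum_y Z_y$.
Each unit of $l$ adds at most $v(B^4-B^2)\le(B^3-B)/3$, which is no more. \qed
\end{pf*}

\begin{cor}\label{expand}
For high barriers, $v\to0$ with arbitrary fixed bond energies,
\begin{equation}\label{high}
\lambda_\pm=1+8v\sinh\big[4\min(\eps,\eps')-3\eps\big]+O(v^2).
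\end{equation}
For weak bonds, $\eps\to0$, uniformly in $\eps'\ge0$ and $0<v\le1$,
\begin{equation}\label{weak}
\lambda_\pm=1+\frac{4v\,[(8+12v)\min(\eps,\eps')-(6+7v)\eps]}{(1+4v)^2}+O(\eps^2).
\end{equation}
\end{cor}
\begin{pf}
The numbers $\rho$, $\bar\rho$ and $\Lambda$ are $1+O(v)$ in the first case and $1+O(\eps)$ in the second.
So (\ref{bounds}) gives $\lambda_\pm=\Lambda$ up to the stated errors.
Expanding (\ref{funnel}) gives (\ref{high}).

With $q_x=(\Pi^2)_{0x}$ and weights $1+O(\eps)$, Eq.~(\ref{rate}) becomes
\begin{equation}\label{lin}
r_0=1+(1-q_0)\ln w_0-\sum_{x\ne0}q_x\ln w_x+O(\eps^2).
\end{equation}
The values of $(1+4v)^2q_x$ are $1+4v^2$ at the origin, $2v$ at its NN, $2v^2$ at the diagonal sites and $v^2$ at the axial ones.
Every lattice edge gives a bond to at most one of its ends.
Hence $\sum_{x\ne0}q_xn_x$ is largest when the bond always goes to the end with the larger $q$, as it does in the funnel.
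The maximum is $(12\cdot2v+8\cdot2v^2+12v^2)/(1+4v)^2$.
Together with $1-q_0=(8v+12v^2)/(1+4v)^2$ and $\ln W=4\min(\eps,\eps')$, this gives (\ref{weak}). \qed
\end{pf}

For weak bonds, relaxation therefore suppresses bridging when the ratio of energies is fixed above the threshold
\begin{equation}\label{thr}
\frac{E_{ab}}{E_{bb}}=\frac{6+7v}{8+12v},
\end{equation}
and enhances it when the ratio is fixed below.
The threshold rises from $13/20$ without a barrier to $3/4$ for a high one.
By (\ref{high}), the value $3/4$ holds for bonds of any strength as $v\to0$.
None of these expressions depends on $E_{aa}$, $V_a$ or $\theta_a$.

The next result needs no small parameter.

\begin{thm}\label{sign}
For every barrier $V_b\ge0$:
\begin{itemize}
\item[(a)] if $E_{bb}=0$, then $ce^{-\theta}\le P(\theta)\le Ce^{-\theta}$, whatever the value of $E_{ab}$;
\item[(b)] if $E_{ab}=0$ and $E_{bb}<0$, then
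\[
\lambda_+\le1-\frac{16}{29}\Big(\frac{v}{1+4v}-\frac{v}{1+3v+vB}\Big)<1;
\]
\item[(c)] if $E_{ab}\le E_{bb}$ and $-\ln3\le E_{bb}<0$, then $\lambda_->1$.
\end{itemize}
\end{thm}
\begin{pf}
(a) Here $\Lambda=\rho=1$.
After the event of Lemma~\ref{prep} we have $r_0=1$, which gives the lower bound.
For the upper bound we apply Lemma~\ref{lyap} with $\gamma=1$.
If the origin is not walled, then $\Phi\ge2$ as before.
If it is walled, landings at $|z|\le1$ contribute at least one to $\Phi$, by the comparison rule.
Any site of $U$ also receives atoms landing at $|z|\ge2$, which makes the inequality strict.

(b) Start as in Lemma~\ref{prep}, stop the growth of the origin, and change no other rate.
Then (\ref{jensen}) holds without the sum.
Now $w_0=1$ and all other weights are at least one.
Landings on the origin contribute at most $1/(1+4v)$ to $r_0$, and landings on a NN $y$ at most $v/(1+4v)$.

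Call $y$ \emph{level} if it has the same height as its three other neighbors.
If $y$ is not level, one of these four sites has weight at least $B$, and the contribution of $y$ is at most $v/(1+3v+vB)$.
A level state ends at a rate of at least $1-v/(1+4v)\ge4/5$, through landings on $y$ alone.
From any other state it can be entered only by the growth of one particular column, so at a rate below five.
Its probability $p$ therefore obeys $p'\le5(1-p)-4p/5$, and $\limsup p\le25/29$.
Summing over the four NN gives the bound.

(c) Since $\Phi$ takes finitely many values, Lemma~\ref{lyap} reduces the claim to $\Phi>1$.
Let $S$ be the connected component of the origin in $\{x:u_x\le H_0\}$.
Its sites with $|x|\le7$ belong to $U\cup\{0\}$.
By the comparison rule it suffices to show that, with reference weights, the flux into $S$ from landings at $|z|\le6$ exceeds one.

A site of $S$ with $k$ neighbors outside $S$ has weight at least $B^k$, and those neighbors have weight at most $B^3$.
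Suppose that its neighbors inside $S$ have weight at least $B^j$, with $k,j\le3$.
As $v\le1$ and $B\le3$, an atom landing on this site stays in $S$ with probability at least
\[
\frac{B^k+(4-k)vB^j}{B^k+(4-k)vB^j+kvB^3}\ \ge\
p_{kj}=\frac{3^k+(4-k)3^j}{3^k+(4-k)3^j+27k}.
\]
If $|S|\ge2$, every site of $S$ has $k\le3$.
The cases are as follows.
\begin{itemize}
\item $|S|\ge6$. Six sites of $S$ lie at $|x|\le5$. Each of $p_{00}=1$, $p_{10}=2/11$, $p_{20}=11/65$ and $p_{30}=28/109$ exceeds $1/6$.
\item $|S|=5$. If some site has $k=0$, it contributes one and the others add more. Otherwise we may take $j=1$, and each of $p_{11}=4/13$, $p_{21}=5/23$ and $p_{31}=10/37$ exceeds $1/5$.
\item $|S|=4$. The T shape gives $p_{11}+3p_{31}>1$. In the other shapes every site has $k\ge2$, and both $p_{22}=1/3$ and $p_{32}=4/13$ exceed $1/4$.
\item $|S|=3$. The flux is at least $p_{23}+2p_{32}=15/13$.
\item $|S|=2$. Both sites have weight $B^3$. Including landings on the six adjacent sites, the flux is at least
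\[
\frac{2(1+v)}{1+4v}+\frac{6v}{1+10v}=1+\frac{1+14v+4v^2}{(1+4v)(1+10v)} .
\]
\item $|S|=1$. The origin has the largest possible weight and its NN have smaller ones, so its rate exceeds one. \qed
\end{itemize}
\end{pf}

Theorem~\ref{sign} covers five of the six sets $(E_{aa},E_{ab},E_{bb})$ in Fig.~1 of Ref.~\cite{mm}.
The sets $(0,0,0)$ and $(0,-10,0)$ have exactly the RD rate.
Thick spacers have exponentially more bridges than in RD for $(0,0,-1)$ and $(0,0,-10)$, and exponentially fewer for $(-1,-10,-1)$.

For weak bonds the approach to the asymptotic slope can be found as well.
Let $I$ be the number of NN $y$ of the origin with $H_y>H_0$.
Let $\mathcal B_x$ be standard Brownian motions, independent of each other and of $I$.

\begin{thm}\label{cross}
Let $\eps\to0$ with $\kappa=\eps'/\eps$, $\tau=\eps\theta>0$ and all other parameters fixed.
Then $e^{\theta}P(\theta)\to\Ex e^{-\tau Y}$, where
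\[
Y=(1-q_0)(\kappa I+4-I)-\sum_{x\ne0}q_x\sum_{y\sim x,\,y\ne0}
\int_0^1\mathbf 1\{\mathcal B_y(t)>\mathcal B_x(t)\}\,dt .
\]
\end{thm}
\begin{pf}
By the Feynman--Kac formula, $e^\theta P(\theta)$ is the mean of $\exp[-\int_0^\theta(r_0-1)dt]$ for the process in which the origin does not grow.
All rates are $1+O(\eps)$, so the exponent is bounded.

For $x\ne0$, compare $h_x$ with the Poisson process of points whose mark is below one.
Up to time $\theta$ they differ by at most the number of points with marks in $[1-C\eps,1+C\eps]$, and this number has bounded mean.
Hence the processes $(u_x(t\theta)-t\theta)/\sqrt\theta$, for $1\le|x|\le3$, converge to independent Brownian motions, independent of $H$.

The set $U$ empties in a time that is bounded in probability.
After that $\ln w_0=\eps(\kappa I+4-I)$ and $\ln w_x=\eps n_x$ in (\ref{lin}).
The occupation times in $Y$ are almost surely continuous functionals of the Brownian paths, so $\int_0^\theta(r_0-1)dt$ converges in law to $\tau Y$. \qed
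\end{pf}

The limit is a mixture of exponentials, so it is strictly convex on a semilogarithmic plot.
Curvature of this kind may explain the power-law fits of Ref.~\cite{mm}, although for strong bonds this is only an interpretation.

%% ===================================================================
\subsection{Spacer roughness}
%% ===================================================================
We measure the width of the thickness histogram by
$\Delta_b(\theta)=\Ex|h_0(\theta)-\theta|$.
For RD it is of order $\theta^{1/2}$.
Put
\[
\xi=(\eps^2\theta)^{1/4},\qquad \ell=1+\ln(\eps^2\theta).
\]

\begin{thm}\label{rough}
Fix $V_b$, the parameters of the underlayer, and an upper bound on $\eps'$.
There are constants $\eps_0,c,C>0$ such that, for $0<\eps\le\eps_0$, $\eps^{-2}\le\theta\le\eps^{-3}$ and $L\ge C\xi$,
\begin{equation}\label{quarter}
c\,\eps^{-1/2}\theta^{1/4}\le\Delta_b(\theta)\le C\,\ell^2\,\eps^{-1/2}\theta^{1/4}.
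\end{equation}
\end{thm}

Note that $\eps^{-1/2}\theta^{1/4}=\xi/\eps=\sqrt\theta/\xi$.
Up to logarithms, the histogram is narrower than the Poisson one by the factor $\xi$, which reaches $\eps^{-1/4}$ at the end of the range.
The lower bound also holds for the root-mean-square deviation.

The proof uses the fact that, to first order in $\eps$, the drift is a lattice form of the fourth-order total variation flow (see~\cite{giga} for the continuum equation).
The passage from time averages to a fixed time in Step~4 adapts the suffix-averaging argument of Shamir and Zhang~\cite{sz} for stochastic gradient descent.

\begin{pf}
In this proof the constants are also independent of $\eps$.
For random fields write
\[
\langle f,g\rangle=L^{-2}\,\Ex\sum_xf_xg_x,\qquad
\TV(f)=L^{-2}\,\Ex\sum_{\text{edges }xy}|f_x-f_y| ,
\]
and $\|f\|^2=\langle f,f\rangle$.
Let $\phi(t)=u(t)-t$, $\Gamma(t)=\TV(\phi(t))$ and $M=1-\Pi^2$.

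The Fourier symbol of $\Pi$ is $1-v\omega/(1+4v)\ge-3/5$, where $\omega=4-2\cos k_1-2\cos k_2$.
So the symbol of $M$ lies between $c\omega$ and one.
Consequently $\|Mf\|$, the corresponding norm of the lattice gradient of $f$, and $\TV(f)$ are all at most $C\langle f,Mf\rangle^{1/2}$.

\emph{Step 1: the drift.}
Let $s_x=\sum_{y\sim x}\mathrm{sign}(u_x-u_y)$, with $\mathrm{sign}\,0=0$, and let $m_x$ count the NN of the same height as $x$.
Then $4-2n_x=s_x+m_x$.
Summation by parts gives
\begin{equation}\label{sub}
\langle f,s\rangle\le\TV(f),\qquad\langle\phi,s\rangle=\Gamma,\qquad\langle1,s\rangle=0 .
\end{equation}

Let $\delta$ be the difference between $r$ and the rates given by the weights $B^{n_x}$.
It is bounded, and $\delta_x=0$ unless a site $y$ within distance two has $h_y<\max_{z\sim y}H_z$.
Now $h_y$ dominates a Poisson process independent of $H$, and $H$ has exponential moments.
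Hence $\|\delta(t)\|\le Ce^{-ct}$.

With the weights $B^{n_x}$, an atom landing on $z$ ends at $x$ with probability
$\Pi_{zx}[1+\eps(n_x-(\Pi n)_z)]+O(\eps^2)$.
The rate at a site, minus one, is its net inflow from the four NN.
Therefore
\begin{equation}\label{drift}
r-1=-\frac\eps2Ms+g+\delta,\qquad g=-\frac\eps2Mm+\mathrm{div}\,j,
\end{equation}
where $j$ is an edge current with $|j|\le C\eps^2$.
In particular $|r-1|\le C\eps+|\delta|$, and
\begin{equation}\label{gbound}
|\langle f,g\rangle|\le C\eta\,\langle f,Mf\rangle^{1/2},\qquad \eta(t)=\eps\|m(t)\|+\eps^2 .
\end{equation}

\emph{Step 2: ties are rare.}
By translation invariance $\Ex r_0=1$.
The increment of $\phi_0$ over $[t_0,t_1]$ is a martingale increment of variance $t_1-t_0$, plus the integral of $r_0-1$.
Using $\sqrt y\le\eps y+1/\eps$ we get
\begin{equation}\label{lip}
|\Gamma(t_1)-\Gamma(t_0)|\le C\eps(t_1-t_0)+C/\eps .
\end{equation}
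An atom added at $x$ changes the sum of all step heights by $4-2n_x$, so
\[
\Gamma'=\langle r,4-2n\rangle=\langle1,m\rangle+O(\eps+\|\delta\|).
\]
Integrate this and use (\ref{lip}), then $m_x^2\le4m_x$ and the Cauchy--Schwarz inequality.
For $0\le t_0\le\theta-\eps^{-2}$ the result is
\begin{equation}\label{ties}
\int_{t_0}^\theta\langle1,m\rangle\,dt\le C\eps(\theta-t_0),\qquad
\int_{t_0}^\theta\eta\,dt\le C\eps^{3/2}(\theta-t_0)\le C\frac{\theta-t_0}{\sqrt\theta}.
\end{equation}
The last inequality uses $\theta\le\eps^{-3}$.

\emph{Step 3: an energy inequality.}
Let $\mu=\xi^{-2}\le1$, so that $\mu\sqrt\theta=1/\eps$ and $\mu\theta\ge1$.
Define
\[
G=\mu(\mu+M)^{-1}=\sum_{i\ge0}\mu(1+\mu)^{-i-1}\Pi^{2i}.
\]
This is the kernel of a symmetric random walk with $2/\mu$ steps on average.
Hence $\TV(Gf)\le\TV(f)$ and $\sum_xG_{0x}|x|\le C\xi$.
Also $GM=\mu(1-G)$ and $0\le G\le1$ as an operator, which give
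\[
\|Gf\|^2\le\langle f,Gf\rangle,\qquad \langle Gf,MGf\rangle\le\mu\langle f,Gf\rangle .
\]
Finally, summing over wave vectors in $[-\pi,\pi)^2$,
\[
G_{00}\le L^{-2}\sum_k\frac{\mu}{\mu+c|k|^2}\le L^{-2}+C\mu\ln(e/\mu)\le C\mu\ell .
\]

Let $f(t)$ be either $\phi(t)$, or $\phi(t)-\phi(t_0)$ for $t\ge t_0$, and put $X=\langle f,Gf\rangle$.
Atoms arrive one at a time and $\langle1,r\rangle=1$, so $X'=G_{00}+2\langle Gf,r-1\rangle$.
By (\ref{drift}) and (\ref{gbound}),
\begin{equation}\label{energy}
X'\le C\mu\ell-\eps\mu\,\langle f-Gf,s\rangle+C\big(\sqrt\mu\,\eta+\|\delta\|\big)\sqrt X .
\end{equation}

Take first $f=\phi$.
Then $X(0)\le C$, and (\ref{sub}) gives $\langle\phi-G\phi,s\rangle\ge\Gamma-\TV(G\phi)\ge0$.
Let $X^*$ be the maximum of $X$ on $[0,\theta]$.
Integrating (\ref{energy}) with the help of (\ref{ties}) gives
$X^*\le C\mu\ell\theta+C(\mu\theta X^*)^{1/2}$.
Hence
\begin{equation}\label{low}
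X^*\le C\mu\ell\theta,\qquad
\TV(G\phi(t))\le C\sqrt{\mu X^*}\le C\sqrt\ell/\eps\quad(t\le\theta).
\end{equation}
The same integration shows that $\eps\mu\int_0^\theta[\Gamma-\TV(G\phi)]\,dt\le C\mu\ell\theta$.
Let $\bar\Gamma(t)$ be the average of $\Gamma$ over $[t,\theta]$.
We have proved $\bar\Gamma(0)\le C\ell/\eps$.

\emph{Step 4: the upper bound.}
Now take $f=\phi(t)-\phi(t_0)$ with $t_0\le\theta-\eps^{-2}$.
Then $X(t_0)=0$ and $0\le X\le4X^*$.
By (\ref{sub}) and (\ref{low}),
\[
\langle f-Gf,s(t)\rangle\ge\Gamma(t)-\Gamma(t_0)-C\sqrt\ell/\eps .
\]
Integrate (\ref{energy}) over $[t_0,\theta]$.
By (\ref{ties}), its last term contributes at most
\[
C\sqrt{\mu\ell\theta}\,\Big(\sqrt\mu\,\frac{\theta-t_0}{\sqrt\theta}+e^{-ct_0}\Big)\le C\mu\ell(\theta-t_0),
\]
because $\mu\ell\theta\ge1$ and $\theta e^{-ct_0}\le C(\theta-t_0)$.
It follows that $\bar\Gamma(t_0)\le\Gamma(t_0)+C\ell/\eps$.
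Therefore, for $t\le\theta-\eps^{-2}$,
\[
\bar\Gamma'(t)=\frac{\bar\Gamma(t)-\Gamma(t)}{\theta-t}\le\frac{C\ell}{\eps(\theta-t)} .
\]
Integration gives $\bar\Gamma(\theta-\eps^{-2})\le C\ell^2/\eps$.
By (\ref{lip}), $\Gamma$ varies by at most $C/\eps$ on the remaining interval, so $\Gamma(\theta)\le C\ell^2/\eps$.

Translation invariance gives $\Ex|\phi_x-\phi_0|\le|x|\,\Gamma$.
Hence, at time $\theta$,
\[
\Ex|\phi_0|\le\|G\phi\|+\sum_xG_{0x}\,\Ex|\phi_x-\phi_0|
\le\sqrt{X^*}+C\xi\,\Gamma(\theta)\le C\ell^2\xi/\eps .
\]
Since $h_0-\theta=\phi_0-H_0$ and $\Ex H_0=\theta_a$, the upper bound follows.

\emph{Step 5: the lower bound.}
Fix a smooth nonzero function $\chi\ge0$ supported in the unit disc.
Let $\psi_x=N^{-2}\chi(x/N)$, where $N=C_1\xi$ with a large $C_1$ to be chosen, and let $L\ge4N$.
With constants independent of $C_1$, we have $\sum\psi_x\le C$ and $c/N^2\le\sum\psi_x^2\le C/N^2$.
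By Taylor's formula, the sums of $|\nabla\psi|$, $|M\psi|$ and $|\nabla M\psi|$ are at most $C/N$, $C/N^2$ and $C/N^3$.
Write
\[
\sum_x\psi_x\,(h_x(\theta)-\theta)=\mathcal M+\int_0^\theta\sum_x\psi_x(r_x-1)\,dt .
\]
The martingale term $\mathcal M$ has quadratic variation $\sum\psi_x^2h_x(\theta)$.
Thus $\Ex\mathcal M^2\ge c\theta/N^2$, and the Burkholder--Davis--Gundy inequality gives $\Ex\mathcal M^4\le C\theta^2/N^4$.
By H\"older's inequality,
\[
\Ex|\mathcal M|\ge(\Ex\mathcal M^2)^{3/2}(\Ex\mathcal M^4)^{-1/2}\ge c\sqrt\theta/N .
\]
In the integral insert (\ref{drift}), sum by parts, and use (\ref{ties}) for the term containing $m$.
Its mean absolute value is at most
\[
C\Big(\frac{\eps\theta}{N^3}+\frac{\eps^2\theta}{N^2}+\frac{\eps^2\theta}{N}+1\Big)
\le C\frac{\sqrt\theta}{N}\big(C_1^{-2}+\sqrt\eps+C_1\eps\big).
\]
Choose $C_1$ large and then $\eps_0$ small, so that this is less than $\Ex|\mathcal M|/2$.
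Then $\Delta_b\sum_x\psi_x\ge c\sqrt\theta/N$, which is the lower bound in (\ref{quarter}). \qed
\end{pf}

%% ===================================================================
\section{Conclusion}
%% ===================================================================
The alternative between an exponential and a power law, drawn from thin spacers in Ref.~\cite{mm}, does not persist for thick ones.
The direct coupling always decays exponentially, and the energies determine its rate.
For high barriers and for weak bonds the rate is given by (\ref{high}) and (\ref{weak}).
Relaxation is not always helpful: in these regimes, if $E_{ab}/E_{bb}$ is below the threshold (\ref{thr}), it leaves exponentially more bridges than RD.
For $E_{ab}=0$ this happens at every $E_{bb}<0$.
The narrowing of the thickness histogram seen in the simulations is proved for weak bonds, with the growth exponent $1/4$.

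Several questions are left open.
We have not shown that $\lambda_-=\lambda_+$ when $E_{bb}<0$.
For strong bonds and low barriers the bounds (\ref{bounds}) are far apart and do not locate the end of an apparent power law.
In particular, the comparison with RD is undecided there for $E_{ab}=E_{bb}=-10$.
The upper bound in (\ref{quarter}) concerns the mean absolute deviation only, and it stops at $\eps^{-3}$ ML, beyond which further crossovers are expected~\cite{sk,hv}.

\end{document}
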